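\documentclass[notitlepage,10pt,pra,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\orh}{\hat{\rho}}
\newcommand{\osg}{\hat{\sigma}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal remote entanglement via quantum-limited amplification of lossy signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest concurrence that two remote qubits can acquire from continuous linear detection of their lossy output fields.
The optimization covers all local Markovian couplings, joint quadrature measurements, local feedback and postselection.
The optimum has a closed form, and it is approached by repeating a joint dispersive readout through a phase-preserving amplifier along three axes.
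At $70\%$ efficiency it is $0.44$, or $0.74$ with local squeezers, whereas a single readout gives at most $0.26$ and monitored fluorescence at most $0.38$.
This ceiling is specific to two-level nodes.
With one more level in each node, coherent drives and the same amplifier bring the concurrence arbitrarily close to one whenever the two efficiencies sum to more than one, at the price of a small success probability.
\end{abstract}

\maketitle

\section{Introduction}
Two distant qubits become entangled when the fields they emit are measured in a way that hides which qubit emitted what.
With photon counters, loss in the lines can be made to cost only success probability~\cite{Barrett05,Narla16}.
In superconducting circuits the natural detector is instead a linear amplifier~\cite{Roch14,Roy15}, and loss then degrades the state itself.
Silveri \textit{et al.}~\cite{Silveri16} showed that a phase-preserving amplifier followed by heterodyne detection measures $\osg_z^1+\osg_z^2$ of two dispersively read out qubits, and they solved the conditional dynamics.
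Let $\eta_1$ and $\eta_2$ be the efficiencies of the two arms, and define
\begin{equation}
\nu_j=\frac{1-\eta_j}{\eta_j},\qquad \nu=\sqrt{\nu_1\nu_2}.
\end{equation}
For otherwise ideal qubits and the best outcome of a readout of strength $\Lambda$, their concurrence is
\begin{equation}
\mathcal{C}_0=\frac{\ee^{-(\nu_1+\nu_2)\Lambda/2}-\ee^{-\Lambda}}{1+\ee^{-\Lambda}},\label{C0}
\end{equation}
provided that $\nu_1+\nu_2<2$.

The threshold has since been settled: a joint Gaussian measurement of two lossy modes can create entanglement if and only if $\eta_1+\eta_2>1$, that is, $\nu<1$~\cite{Kwiatkowski23}.
Above the threshold, homodyne detection of fluorescence~\cite{Viviescas10,Lewalle21} improves on Eq.~\eqref{C0}. Its best trajectories reach (Appendix~\ref{app:fluor})
\begin{equation}
\mathcal{C}_{\rm fl}=\frac{1-\nu}{\nu+\sqrt{1+\nu^2}}.\label{Cfl}
\end{equation}
Local feedback raises the yield and has been studied numerically in the presence of loss~\cite{Martin19,Lewalle20}, while globally optimal feedback protocols were found at unit efficiency~\cite{Martin17}.
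Squeezed probes are known to reduce the dephasing when one pulse visits both qubits~\cite{Praxmeyer10}.
To our knowledge, the largest concurrence that linear detection can produce at given efficiencies has not been determined.

We show that for two-level nodes and $\nu<1$ it is
\begin{equation}
\mathcal{C}_{\max}=\frac{1-\mu}{\mu+\sqrt{1-\mu+\mu^2}}.\label{Cmax}
\end{equation}
Here $\mu=\nu$ if the fields leave the nodes as emitted, and $\mu=\nu^2$ if each node may process its fields with Gaussian devices.
Both values exceed Eq.~\eqref{Cfl} for all $0<\nu<1$.
In Sec.~\ref{sec:model} we define the allowed protocols and derive a trade-off between measurement and dephasing.
In Sec.~\ref{sec:protocol} we approach Eq.~\eqref{Cmax} with the readout of Ref.~\cite{Silveri16}, and in Sec.~\ref{sec:bound} we prove that no allowed protocol exceeds it.
In Sec.~\ref{sec:qutrit} we show that a third level raises the supremum to one for every $\nu<1$.
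Numbers and limitations are discussed in Sec.~\ref{sec:conc}.

\section{Linear detection of lossy signals}\label{sec:model}

\subsection{Stochastic master equation}
Each node $j=1,2$ holds one qubit.
The qubits emit into finitely many Markovian channels $\hat a_k$ with vacuum inputs, through operators $\hat L_k$ that each act on a single qubit.
The fields of node $j$ suffer a pure loss of transmissivity $\eta_j>0$. They then reach a central station, which applies any Gaussian network followed by homodyne detectors.
In the setting \emph{with local processing}, each node may first pass its own fields through any Gaussian device, such as a squeezer.
All these elements are broadband.
Further channels may be monitored locally with any efficiency, or not at all, which accounts for decoherence of the qubits.

The detected quadratures commute. We choose linear combinations $\hat Y_m$ of them that have unit and uncorrelated vacuum noise.
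Then $\hat Y_m=\hat b_m+\hat b_m^\dagger$ for orthonormal modes
\begin{equation}
\hat b_m=\sum_k M_{mk}\hat a_k+(\text{other vacuum inputs}),
\end{equation}
so that $K=1-M^\dagger M\geq0$.
The unnormalized conditional state obeys the linear It\={o} equation~\cite{WisemanDiosi,WisemanMilburn}
\begin{align}
\D\orh={}&\Big\{-\ii[\hat H,\orh]+\sum_k\mathcal{D}(\hat L_k)\orh\Big\}\D t\notag\\
&+\sum_m\big(\hat c_m\orh+\orh\hat c_m^\dagger\big)\D y_m,\label{SME}
\end{align}
where $\hat c_m=\sum_kM_{mk}\hat L_k$ and $\mathcal{D}(\hat L)\orh=\hat L\orh\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\orh\}$.
The Hamiltonian is a sum of single-qubit terms, and the records satisfy $\D y_m\D y_n=\delta_{mn}\D t$.

A \emph{protocol} starts from a separable state.
The quantities $\hat H$, $\hat L_k$ and $M$ are bounded, but may depend on the past in any way.
Finitely many instantaneous local operations with classical communication may be inserted.
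Local unitary feedback proportional to the currents is included, since Eq.~\eqref{SME} keeps its form in the frame that undoes the feedback.
At a finite time, which may depend on the record, the run is accepted or rejected.
We define $\mathcal{C}_{\max}$ as the supremum of the concurrence of the accepted state over all protocols with nonzero acceptance probability.

This class contains the fluorescence schemes cited above.
It also contains the dispersive readout of Ref.~\cite{Silveri16}, transients included, as long as the qubits are rotated only when the cavities are empty.
The reason is that each cavity is in a coherent state fixed by its qubit, so its field operator acts as a diagonal qubit operator~\cite{Gambetta08}.
As in Ref.~\cite{Silveri16}, the inefficiency and the finite gain of the amplifier are absorbed into the $\eta_j$.

\subsection{Trade-off between measurement and dephasing}
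Let $u$ and $v$ be complex vectors of channel amplitudes, supported on the channels of nodes 1 and 2, respectively. We define
\begin{subequations}\label{rates}
\begin{align}
f&=(u-v)^\dagger K(u-v),\\
h&=(u+v)^\dagger K(u+v),\\
\Lambda&=8\Rp(Mu)\cdot\Rp(Mv).
\end{align}
\end{subequations}
When the qubits displace the channels by $u\osg_z^1+v\osg_z^2$, the strength $\Lambda$ measures how well the record separates the two parity subspaces.
The quantities $f,h\geq0$ measure the dephasing within the odd and the even subspace.
For all $u$ and $v$,
\begin{equation}
2f\geq\mu\Lambda,\label{tradeoff}
\end{equation}
with $\mu=\min(1,\nu)$ without local processing and $\mu=\min(1,\nu^2)$ with it.

Channels that are not sent to the station can only increase $f$ and do not contribute to $\Lambda$, so we may ignore them.
Without local processing, $M^\dagger M$ is bounded by the diagonal matrix of transmissivities. Hence
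\begin{align*}
f&\geq(1-\eta_1)|u|^2+(1-\eta_2)|v|^2\\
&\geq2\sqrt{(1-\eta_1)(1-\eta_2)}\,|u||v|.
\end{align*}
For every $t>0$ we also have
\begin{equation*}
\Lambda/2\leq|M(tu+v/t)|^2\leq t^2\eta_1|u|^2+t^{-2}\eta_2|v|^2 .
\end{equation*}
Optimizing $t$ gives $\Lambda\leq4\sqrt{\eta_1\eta_2}\,|u||v|$, and Eq.~\eqref{tradeoff} follows.
The case with local processing is proved in Appendix~\ref{app:gauss}.

\section{Concurrent readout along three axes}\label{sec:protocol}

\subsection{Backaction of one round}\label{sec:round}
A \emph{round} is one dispersive readout that starts and ends with empty cavities.
Up to known offsets and Stark phases, cavity $j$ emits one temporal mode in a coherent state of amplitude $\alpha_j\osg_z^j$.
The pulse shaping of Ref.~\cite{Silveri16} makes the two mode shapes identical. By linearity, the amplitudes $\alpha_j>0$ remain free.
An optional squeezer at each output multiplies the signal quadrature $I_j$ by $\sqrt V$ and the conjugate quadrature $Q_j$ by $1/\sqrt V$.

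The amplifier and heterodyne detector measure $I_1+I_2$ and $Q_1-Q_2$ after the loss~\cite{Silveri16}. Therefore
\begin{equation}
M_{{\rm I}j}=\sqrt{\frac{\eta_jV}{2\sigma_{\rm I}^2}},\qquad
M_{{\rm Q}j}=(-1)^j\ii\sqrt{\frac{\eta_j}{2V\sigma_{\rm Q}^2}},\label{Mmat}
\end{equation}
where $\bar\eta=(\eta_1+\eta_2)/2$, $\sigma_{\rm I}^2=\bar\eta V+1-\bar\eta$ and $\sigma_{\rm Q}^2=\bar\eta/V+1-\bar\eta$.

For fixed eigenvalues $z=(z_1,z_2)$ of the $\osg_z^j$, all modes are in coherent states.
The mode $\hat b_{\rm Q}$ has an imaginary amplitude that is linear in $z$. Its outcome only produces known local $z$ rotations, which we undo.
The mode $\hat b_{\rm I}$ gives an outcome $I$ of unit variance and mean $\bar I_z=2\sum_jM_{{\rm I}j}\alpha_jz_j$.
The remaining modes contribute their coherent-state overlap. Thus
\begin{equation}
\rho_{zz'}\to\rho_{zz'}\,\frac{\ee^{-[(I-\bar I_z)^2+(I-\bar I_{z'})^2]/4}}{\sqrt{2\pi}}\,\ee^{-\delta^TK\delta/2},\label{round}
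\end{equation}
with $\delta_j=\alpha_j(z_j-z_j')$.

We accept the round with probability $\exp[-\theta I^2/(2-2\theta)]$, where $0<\theta<1$. The limit $\theta\to1$ selects $I=0$.
Let $\ket{\Psi_0}$ be the singlet and $\ket{\Psi_a}=\osg_a^1\ket{\Psi_0}$ for $a=x,y,z$.
The acceptance is even in $I$, so a Bell-diagonal state with weights $\lambda_0,\lambda_x,\lambda_y,\lambda_z$ stays Bell diagonal.
Integrating Eq.~\eqref{round} over $I$ gives
\begin{subequations}\label{transfer}
\begin{align}
\lambda_0+\lambda_z&\to\sqrt{1-\theta}\;\ee^{-\theta\ell}\,(\lambda_0+\lambda_z),\\
\lambda_0-\lambda_z&\to\sqrt{1-\theta}\;\ee^{-\ell-2f}\,(\lambda_0-\lambda_z),\\
\lambda_x+\lambda_y&\to\sqrt{1-\theta}\;\ee^{-\theta(\ell+\Lambda)}\,(\lambda_x+\lambda_y),\\
\lambda_x-\lambda_y&\to\sqrt{1-\theta}\;\ee^{-\ell-\Lambda-2h}\,(\lambda_x-\lambda_y).
\end{align}
\end{subequations}
Here $\ell=\bar I_{(1,-1)}^2/2$, and $f$, $h$ and $\Lambda$ are given by Eq.~\eqref{rates} with $u=(\alpha_1,0)$ and $v=(0,\alpha_2)$.
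The sum of the new weights is the acceptance probability.

\subsection{Driving that saturates the trade-off}
The quality of a round is set by the ratio $\mu_{\rm r}=2f/\Lambda$. Without squeezers ($V=1$),
\begin{equation}
\mu_{\rm r}=\frac{(1-\eta_1)\alpha_1^2+(1-\eta_2)\alpha_2^2}{2\sqrt{\eta_1\eta_2}\,\alpha_1\alpha_2}.
\end{equation}
Reference~\cite{Silveri16} equalizes the detected signals, $\eta_1\alpha_1^2=\eta_2\alpha_2^2$, which gives $\mu_{\rm r}=(\nu_1+\nu_2)/2$.
Equation~\eqref{transfer} with $\theta\to1$ and the separable input $\lambda_0=\lambda_x=1/2$ then reproduces Eq.~\eqref{C0}.
Equalizing the \emph{lost} signals instead, $(1-\eta_1)\alpha_1^2=(1-\eta_2)\alpha_2^2$, gives $\mu_{\rm r}=\nu$.
If one arm is lossless, this value is reached as a limit.

With squeezers we take $\alpha_j\propto\sqrt{\eta_j}$. Inserting Eq.~\eqref{Mmat} into Eq.~\eqref{rates} gives
\begin{equation}
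\mu_{\rm r}=\frac{1}{\eta_1\eta_2}\left[\frac{\bar\eta(1-\bar\eta)\sigma_{\rm I}^2}{\bar\eta+(1-\bar\eta)V}-\frac{(\eta_1-\eta_2)^2}{4}\right].\label{musq}
\end{equation}
As $V\to0$, the bracket tends to $(1-\eta_1)(1-\eta_2)$, so $\mu_{\rm r}\to\nu^2$.
For $\nu<1$ the readout therefore saturates Eq.~\eqref{tradeoff} in both settings.

\subsection{Cycling the measurement axis}
A round along $z$ suppresses $\lambda_x$ and $\lambda_y$ but feeds $\lambda_z$.
Identical $\pi/2$ pulses on both qubits leave the singlet invariant and permute the other Bell states. They turn the round into one along $x$ or $y$, which suppresses $\lambda_z$.
Alternating the axis of a parity measurement was used to stabilize a Bell state in Ref.~\cite{Sarlette17}.

We start from the maximally mixed state and perform $N$ cycles of three rounds, one along each axis, with $\Lambda=\tau/N$ and $\theta\to1$.
As $N\to\infty$, the Lie product formula replaces the sequence by the sum of the three generators of Eq.~\eqref{transfer}.
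The weights $\lambda_x=\lambda_y=\lambda_z=\lambda$ then stay equal. Up to a common factor,
\begin{equation}
\frac{\D\lambda_0}{\D\tau}=\frac{3\mu_{\rm r}}{2}(\lambda-\lambda_0),\quad
\frac{\D\lambda}{\D\tau}=\frac{\mu_{\rm r}}{2}(\lambda_0-\lambda)-2\lambda .
\end{equation}
For $\mu_{\rm r}=\mu>0$, the ratio $r=\lambda/\lambda_0$ obeys
\begin{equation}
\frac{\D r}{\D\tau}=\frac{\mu}{2}\left(1-2\gamma r-3r^2\right),\qquad \gamma=\frac{2}{\mu}-1 .\label{riccati}
\end{equation}
It converges to the positive root $r_*=(\sqrt{\gamma^2+3}-\gamma)/3$.
The limit is a Werner state with concurrence
\begin{equation}
\frac{1-3r_*}{1+3r_*}=\sqrt{1-\mu+\mu^2}-\mu,\label{werner}
\end{equation}
which equals Eq.~\eqref{Cmax}.

Given any tolerance, we fix first $\mu_{\rm r}$, then $\tau$, then $N$, and finally $\theta<1$.
The result is a finite protocol with nonzero success probability whose concurrence is within that tolerance of Eq.~\eqref{Cmax}.

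\section{The upper bound}\label{sec:bound}
We now construct a function of the conditional state on which the measurement noise has no effect, and show that no protocol can push it below its value at the Werner state $r=r_*$.
The behavior of the concurrence under local filters has been used for pure-state trajectories in Refs.~\cite{Viviescas10,Vogelsberger10}, and noise-free functions of a monitored qubit appear in Ref.~\cite{SarletteRouchon}.
We take $0<\mu\leq1$, so that $\gamma\geq1$, since the bound is trivial for $\mu=0$.

\subsection{A noise-free function of the state}
For $\orh>0$, let $\lambda_0\geq\lambda_x,\lambda_y,\lambda_z>0$ be the square roots of the eigenvalues of $\orh\tilde\rho$, where $\tilde\rho=\osg_y^1\osg_y^2\orh^*\osg_y^1\osg_y^2$.
For a Bell-diagonal state these are its weights. We use three known facts.

(i) The concurrence is convex and equals $\max(0,\lambda_0-\sum_a\lambda_a)/\Tr\orh$~\cite{Wootters98}. Moreover, $\lambda_0+\sum_a\lambda_a\leq\Tr\orh$, because the left side is the root fidelity of $\orh$ and $\tilde\rho$.

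(ii) An invertible local filter $\orh\to\hat F\orh\hat F^\dagger$ with $\hat F=\hat F_1\otimes\hat F_2$ multiplies all four numbers by the same factor $|\det\hat F_1\det\hat F_2|$~\cite{Verstraete01}.

(iii) Every $\orh>0$ can be brought to Bell-diagonal form by such a filter~\cite{Kent99,Verstraete01}. A local unitary then gives the singlet the largest weight.

With $r_a=\lambda_a/\lambda_0\leq1$, we define
\begin{equation}
B(\orh)=\sum_{a=x,y,z}\phi(r_a),\qquad\phi(r)=\int_0^r\frac{\gamma+s}{1+\gamma s}\,\D s,\label{Bdef}
\end{equation}
and $B_*=3\phi(r_*)$. By (ii), $B$ is unchanged by invertible local filters and by normalization.

The function $\phi$ is increasing and concave. We also need $\xi(r)=r\phi'(r)$, which satisfies $\xi(0)=0$, $\xi(1)=1$ and $3\xi(r_*)=1$, and
\begin{equation}
\frac{\D\xi}{\D\phi}=1-\frac{\gamma^2-1}{\gamma(r+1/r)+\gamma^2+1}.
\end{equation}
This derivative is positive and nonincreasing on $0<r\leq1$, so $\xi$ is an increasing concave function of $\phi$.
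Jensen's inequality, applied to $\xi(\phi)$ and to $\phi(r)$, gives
\begin{subequations}
\begin{align}
B\leq B_*\ &\Rightarrow\ \textstyle\sum_a\xi(r_a)\leq1,\label{jensen1}\\
B\geq B_*\ &\Rightarrow\ \textstyle\sum_ar_a\geq3r_*.\label{jensen2}
\end{align}
\end{subequations}
Concavity also gives $\xi(r_*)/\phi(r_*)\geq\xi(1)/\phi(1)$, that is, $\phi(1)\geq B_*$.
Since $\phi(r)\geq r\phi(1)$, every state with $\sum_ar_a\geq1$ has $B\geq B_*$.
This includes all separable states.

In the region $B<B_*$ the function $B$ is smooth (Appendix~\ref{app:reg}). We denote its derivatives by $B'$ and $B''$.
Let $\mathcal{A}_m\orh=\hat c_m\orh+\orh\hat c_m^\dagger$.
Each $\hat c_m$ is a sum of single-qubit operators, so $\ee^{s\mathcal{A}_m}$ is a local filter and $B(\ee^{s\mathcal{A}_m}\orh)$ does not depend on $s$.
Differentiating once and twice gives
\begin{equation*}
B'[\mathcal{A}_m\orh]=0,\quad B''[\mathcal{A}_m\orh,\mathcal{A}_m\orh]=-B'[\mathcal{A}_m^2\orh].
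\end{equation*}
The It\={o} rule for Eq.~\eqref{SME} therefore contains no noise term. It reads $\D B=B'[\mathcal{G}\orh]\,\D t$, where $\mathcal{G}$ is the drift of Eq.~\eqref{SME} minus $\frac12\sum_m\mathcal{A}_m^2$:
\begin{align}
\mathcal{G}\orh={}&\sum_{k,l}K_{kl}\hat L_l\orh\hat L_k^\dagger+\hat X\orh+\orh\hat X^\dagger\notag\\
&-\sum_{k\in1,\,l\in2}\big[(M^TM)_{kl}\hat L_k\hat L_l\orh+\text{H.c.}\big].\label{drift}
\end{align}
In the last sum, $k$ and $l$ run over the channels of nodes 1 and 2, respectively.
The operator $\hat X$ collects the single-qubit terms. It generates a local filter and does not contribute to $\D B$.

\subsection{Drift of the Bell weights}
By (iii), at any instant we may write $\orh=\hat F\orh_\lambda\hat F^\dagger$ with $\orh_\lambda$ Bell diagonal.
We can then evaluate $B'[\mathcal{G}\orh]$ at $\orh_\lambda$, after replacing $\hat L_k$ by $\hat F^{-1}\hat L_k\hat F$.
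These are again single-qubit operators, and their identity components only modify $\hat X$.
We collect their complex $\osg_a$ components into vectors $u_a$ for node 1 and $v_a$ for node 2.

Conjugation by $\osg_a^1\osg_a^2$ leaves both $B$ and $\orh_\lambda$ invariant.
Averaging over these conjugations and the identity shows that $B'$ at $\orh_\lambda$ depends only on the Bell-diagonal part of its argument.
Terms of Eq.~\eqref{drift} with two different Pauli axes have no such part, so the three axes contribute separately.

Consider one axis $a$, and let $b$ and $c$ be the other two.
On $\ket{\Psi_0}$ and $\ket{\Psi_a}$ we have $\osg_a^2=-\osg_a^1$, while on $\ket{\Psi_b}$ and $\ket{\Psi_c}$ we have $\osg_a^2=\osg_a^1$.
The contribution of this axis is therefore
\begin{subequations}
\begin{align}
\dot\lambda_0&=f\lambda_a+w\lambda_0,&\dot\lambda_a&=f\lambda_0+w\lambda_a,\\
\dot\lambda_b&=h\lambda_c-w\lambda_b,&\dot\lambda_c&=h\lambda_b-w\lambda_c .
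\end{align}
\end{subequations}
Here $f$ and $h$ are given by Eq.~\eqref{rates} for $u_a$ and $v_a$, and $w=2\Rp[(Mu_a)^TMv_a]$.

Since $u_a^\dagger v_a=0$, we have $f-h=4\Rp[(Mu_a)^\dagger Mv_a]$, and hence $2w+f-h=\Lambda$.
The trade-off~\eqref{tradeoff} thus states that $2w-h\leq\gamma f$. For the ratios we obtain
\begin{subequations}
\begin{align}
\dot r_a&=f(1-r_a^2),\\
\dot r_b&\geq h(r_c-r_b)-f(\gamma+r_a)r_b,
\end{align}
\end{subequations}
and the same inequality with $b$ and $c$ exchanged.

The terms with $h$ add $h(r_c-r_b)[\phi'(r_b)-\phi'(r_c)]$ to $\dot B$, which is nonnegative because $\phi$ is concave.
The function $\phi$ was chosen so that $(1-r^2)\phi'(r)=(\gamma+r)[1-\xi(r)]$.
Summing over the axes, with $f_a$ the value of $f$ for axis $a$, gives
\begin{equation}
\frac{\D B}{\D t}\geq\Big[\sum_af_a(\gamma+r_a)\Big]\Big[1-\sum_a\xi(r_a)\Big].\label{Bdot}
\end{equation}
By Eq.~\eqref{jensen1}, the right side is nonnegative whenever $B<B_*$.

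\subsection{Concurrence}
Along a trajectory, $B$ is continuous and cannot decrease while it is below $B_*$.
A trajectory that starts from a separable state therefore keeps $B\geq B_*$.
Inserted local operations and singular states do not change the resulting bound, as shown in Appendix~\ref{app:reg}.
Fact (i) and Eq.~\eqref{jensen2} now give
\begin{equation}
\mathcal{C}\leq\max\left\{0,\frac{1-\sum_ar_a}{1+\sum_ar_a}\right\}\leq\frac{1-3r_*}{1+3r_*}\label{final}
\end{equation}
at all times, for almost every record.
The accepted state is a mixture of such conditional states, so it obeys the same bound by convexity.

Together with Eq.~\eqref{werner}, this proves Eq.~\eqref{Cmax}.
For $\nu\geq1$ we have $\mu=1$ and $r_*=1/3$, so that $\mathcal{C}_{\max}=0$, in agreement with Ref.~\cite{Kwiatkowski23}.

\section{Unit concurrence with a third level}\label{sec:qutrit}
The ceiling arises because every useful round also dephases the qubits.
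With a third level, the readout can be made to dephase a coherence that the final state does not need.

Let each node have levels $\ket0$, $\ket1$ and $\ket2$ under local control, and let the cavity pull be equal for $\ket0$ and $\ket1$.
Equal pulls for two transmon levels have been realized with a sideband drive~\cite{Rosenblum18}.
The readout then senses only the occupation $n_j\in\{0,1\}$ of $\ket2$.
A strong readout of one node checks that this level is empty, with arbitrarily small error and without disturbing the qubit subspace.

We reverse the sign of the second drive, so that Eq.~\eqref{round} holds with $z_1=2n_1-1$ and $z_2=1-2n_2$.
At $I=0$, and up to a common factor, the blocks of the density matrix are multiplied as follows.
The diagonal blocks $n_1n_2=00$ and $11$ are unchanged, and the coherence between them acquires $s=\ee^{-\mu_{\rm r}\Lambda}$.
The diagonal blocks $01$ and $10$ acquire $q=\ee^{-\Lambda}$.
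For $\nu<1$, coherent drives give $\mu_{\rm r}<1$, and then $q/s\to0$ for strong rounds.

We embed the round in the following step.
\begin{enumerate}
\item Rotate $\ket1\to\cos\beta\ket1+\sin\beta\ket2$ in both nodes, with $\tan^4\beta=s$.
\item Perform the round and select $I=0$.
\item Multiply $\ket2$ by $\ee^{\ii\varphi}$ in node 1 and by $-\ee^{-\ii\varphi}$ in node 2, with $\varphi$ drawn uniformly from $\{0,\pm2\pi/3\}$.
\item Undo the rotations, and accept if $\ket2$ is empty in both nodes.
\end{enumerate}
The average over $\varphi$ removes all blocks other than those listed above.

Within the qubit subspace of a node, the path through $n_j=0$ has the amplitude operator $\hat E=\ket0\!\bra0+\cos^2\!\beta\,\ket1\!\bra1$.
The path through $n_j=1$ has $\sqrt s\,\hat E\hat P_j$, with $\hat P_j=\ket1\!\bra1$.
With $\hat P=\hat P_1\hat P_2$, the step therefore acts as
\begin{align}
\orh\to{}&\orh-s^2(\hat P\orh+\orh\hat P)+s^2\hat P\orh\hat P\notag\\
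&+sq\,(\hat P_1\orh\hat P_1+\hat P_2\orh\hat P_2),\label{shelve}
\end{align}
followed by the filter $\hat E\otimes\hat E$.
Destructive interference depletes $\ket{11}$ by an amount of order $s^2$. The odd subspace is dephased only at order $sq$.

In the spirit of double heralding~\cite{Barrett05}, we repeat the step with $\ket0$ and $\ket1$ exchanged.
All these maps act elementwise on $\orh$, so they commute, and the two filters combine into a constant.
Starting from the product state with all amplitudes equal, $N$ pairs of steps give, up to normalization,
\begin{subequations}
\begin{align}
\rho_{01,10}&=1,\\
\rho_{01,01}=\rho_{10,10}&=g_+^N,& g_+&=(1+sq)^2,\\
\rho_{00,00}=\rho_{11,11}&=g_-^N,& g_-&=1-s^2+2sq .
\end{align}
\end{subequations}
A state with Bell fidelity $\mathcal{F}$ has $\mathcal{C}\geq2\mathcal{F}-1$~\cite{Bennett96,Wootters98}.
The fidelity with $(\ket{01}+\ket{10})/\sqrt2$ thus gives
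\begin{equation}
\mathcal{C}\geq\frac{1-g_-^N}{g_+^N+g_-^N}.
\end{equation}

Let $\epsilon=q/s=\ee^{-(1-\mu_{\rm r})\Lambda}\leq1/4$. Then $g_-\leq\ee^{-s^2/2}$ and $g_+\leq\ee^{2s^2\epsilon}$.
Choosing $N=\lceil2s^{-2}\ln(1/\epsilon)\rceil$ yields
\begin{equation}
\mathcal{C}\geq\frac{1-\epsilon}{\epsilon+\exp\{2\epsilon[1+2\ln(1/\epsilon)]\}},\label{unit}
\end{equation}
which tends to one as $\Lambda\to\infty$.
For fixed $\Lambda$ the protocol has finitely many steps. By continuity, sufficiently narrow acceptance windows and sufficiently strong checks approach Eq.~\eqref{unit} with nonzero success probability.

The supremum of the concurrence is thus one whenever $\eta_1+\eta_2>1$, even without squeezers.
Distillation with additional qubits is the standard route to unit fidelity~\cite{Bennett96}.
Equation~\eqref{unit} shows that one additional level is enough, and Sec.~\ref{sec:bound} shows that it is necessary when both arms are lossy.

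\section{Discussion and conclusions}\label{sec:conc}

\begin{table}[b]
\caption{\label{tab}Largest heralded concurrence without intrinsic decoherence. The columns are the single readout of Eq.~\eqref{C0} maximized over $\Lambda$, the fluorescence scheme of Eq.~\eqref{Cfl}, the optimum of Eq.~\eqref{Cmax} without and with local processing, and the supremum for three-level nodes.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$(\eta_1,\eta_2)$&$\mathcal{C}_0$&$\mathcal{C}_{\rm fl}$&$\mu=\nu$&$\mu=\nu^2$&3 levels\\ \hline
$(0.6,0.6)$&0.12&0.18&0.22&0.42&1\\
$(0.7,0.7)$&0.26&0.38&0.44&0.74&1\\
$(0.8,0.8)$&0.42&0.59&0.65&0.91&1\\
$(0.9,0.9)$&0.64&0.80&0.84&0.98&1\\
$(0.95,0.3)$&0&0.46&0.53&0.82&1
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the schemes.
For small and equal losses, the deficit $1-\mathcal{C}$ is of order $\nu\ln(1/\nu)$ for a single readout and $2\nu$ for fluorescence.
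The optimum is $3\nu/2$ without local processing and $3\nu^2/2$ with it.

Short sequences already give part of this gain.
Take $\eta_1=\eta_2=0.7$, with all loss after the squeezers, $10$~dB of squeezing ($V=0.1$) and $\theta=3/4$.
Then $\ell=0$, $\mu_{\rm r}=0.217$ and $2h/\Lambda=\nu/V$.
Start from $\lambda_0=\lambda_x=1/2$, and measure along $z$ with $\Lambda=3$ and then along $y$ with $\Lambda=1$.
Equation~\eqref{transfer} gives $\mathcal{C}=0.45$ with success probability $0.12$.
This exceeds what any two-level protocol without local processing can reach at any success probability.

In the protocols given here, the suprema themselves are approached with vanishing success probability.
For three-level nodes that probability falls faster than any power of the infidelity, so Eq.~\eqref{unit} is a statement of principle.
We have not determined the optimum at a fixed success probability.
The protocols also assume ideal local pulses and negligible decoherence, whereas the upper bound holds without these assumptions.
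The bound does not cover photon counting, networks that store light, or schemes in which a cavity serves as an additional memory, such as the cat-state protocol of Ref.~\cite{Sarlette17}.

In conclusion, we have found the exact limit on the concurrence of two remote qubits under continuous linear detection, for all efficiencies and all local feedback.
Dispersive readout through a phase-preserving amplifier approaches this limit when it is repeated along three axes.
One further level in each node removes the limit throughout the range in which a Gaussian measurement can entangle at all.

\appendix
\section{The trade-off with local Gaussian processing}\label{app:gauss}
We prove Eq.~\eqref{tradeoff} for $\mu=\min(1,\nu^2)$.
As in Ref.~\cite{Kwiatkowski23}, we consider a fictitious measurement of the lost light.
If $\eta_1=\eta_2=1$, then $\mu=0$ and there is nothing to prove.

Let the channel modes be in a coherent state with amplitudes $u-v$, with all other inputs in vacuum.
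With $p_1=2\Rp Mu$ and $p_2=2\Rp Mv$, we have $\braket{\hat Y}=p_1-p_2$ and $\Lambda=2p_1\cdot p_2$.

Any quadrature $\hat T$ that commutes with all $\hat Y_m$ has the form $t\cdot\hat Y+t_\perp(\hat b_\perp+\hat b_\perp^\dagger)$. Here $t$ and $t_\perp$ are real, and $\hat b_\perp$ is a mode orthogonal to all $\hat b_m$.
Its variance is $|t|^2+t_\perp^2$.
The total squared amplitude in the modes orthogonal to the $\hat b_m$ is $f$, so $|\braket{\hat b_\perp}|\leq\sqrt f$.
Maximizing over $t$ and $t_\perp$ gives
\begin{equation}
2\braket{\hat T}-\Var\hat T\leq|p_1-p_2|^2+4f .\label{fisher}
\end{equation}

We now construct a suitable $\hat T$. The vector of detected quadratures splits as
\begin{equation}
\hat Y=\hat R_1+\hat W_1+\hat R_2+\hat W_2+\hat S .
\end{equation}
Here $\hat R_j$ comes from the processed field leaving node $j$, $\hat W_j$ from the vacuum entering at its loss, and $\hat S$ from the other inputs of the station.
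The five terms are independent, and their symmetrized covariance matrices are positive semidefinite and sum to the identity.
Only $\braket{\hat R_1}=p_1$ and $\braket{\hat R_2}=-p_2$ are nonzero.

If a transmitted quadrature is $\sqrt{\eta_j}\,\hat x+\sqrt{1-\eta_j}\,\hat x_{\rm vac}$, the corresponding lost one is $\sqrt{1-\eta_j}\,\hat x-\sqrt{\eta_j}\,\hat x_{\rm vac}$.
The components of
\begin{equation}
\hat Z_j=(1-\eta_j)\hat R_j-\eta_j\hat W_j
\end{equation}
are therefore quadratures of the lost light, and they commute with $\hat Y$.

Take unit vectors $e_1,e_2\in\mathbb{R}^2$ with $e_1\cdot e_2=2\mu-1$, and define
\begin{align*}
e_3&=\frac{\eta_1e_1+\eta_2e_2}{2-\eta_1-\eta_2},\\
e_0&=\eta_1e_1-(1-\eta_1)e_3=-\eta_2e_2+(1-\eta_2)e_3 .
\end{align*}
Because $\mu\leq\nu^2$,
\begin{equation*}
|\eta_1e_1+\eta_2e_2|^2=(\eta_1-\eta_2)^2+4\eta_1\eta_2\mu\leq(2-\eta_1-\eta_2)^2 .
\end{equation*}
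Thus $|e_3|\leq1$, and $|e_0|\leq1$ by convexity. With the matrix $\Phi=p_1e_1^T+p_2e_2^T$, we choose
\begin{align}
\hat T={}&\Phi e_0\cdot\hat Y+\Phi(e_1+e_3)\cdot\hat Z_1-\Phi(e_2+e_3)\cdot\hat Z_2\notag\\
={}&\Phi e_1\cdot\hat R_1-\Phi e_2\cdot\hat R_2\notag\\
&+\Phi e_3\cdot(\hat W_2-\hat W_1)+\Phi e_0\cdot\hat S .
\end{align}
For $|e|\leq1$ and any $\Sigma\geq0$, we have $e^T\Phi^T\Sigma\Phi e\leq\Tr(\Phi^T\Sigma\Phi)$.
Summing over the five independent terms gives $\Var\hat T\leq\Tr\Phi^T\Phi$.
Direct evaluation gives
\begin{equation*}
\braket{\hat T}=\Tr\Phi^T\Phi=|p_1-p_2|^2+4\mu\,p_1\cdot p_2 .
\end{equation*}
Inserting both into Eq.~\eqref{fisher} yields $f\geq\mu\,p_1\cdot p_2$, which is Eq.~\eqref{tradeoff}.

\section{Regularity and local operations}\label{app:reg}
For $\orh>0$ the eigenvalues of $\orh\tilde\rho$ are positive, and
\begin{equation}
B=\Tr\phi\big(\sqrt{\orh\tilde\rho}/\lambda_0\big)-\phi(1)
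\end{equation}
is continuous.
If $B<B_*$, then $\sum_ar_a<1$, so $\lambda_0$ is a simple eigenvalue and depends analytically on $\orh$.
The function $\phi(\sqrt\zeta)$ is holomorphic near the positive real axis.
The holomorphic functional calculus then shows that $B$ is real analytic in this region, even where the other eigenvalues coincide.

Equation~\eqref{SME} preserves $\orh>0$. To see this, let $\hat O$ be the invertible solution of
\begin{equation*}
\D\hat O=-\Big(\ii\hat H+\tfrac12\sum_k\hat L_k^\dagger\hat L_k\Big)\hat O\,\D t+\sum_m\hat c_m\hat O\,\D y_m
\end{equation*}
with $\hat O(0)=\hat 1$.
The operator $\hat O^{-1}\orh(\hat O^\dagger)^{-1}$ has the time derivative $\hat O^{-1}\sum_{k,l}K_{kl}\hat L_l\orh\hat L_k^\dagger(\hat O^\dagger)^{-1}\geq0$, so it remains positive definite.

A local operation with classical communication has product Kraus operators $\hat F_1\otimes\hat F_2$.
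We condition on the individual Kraus operator, which is allowed because the concurrence is convex.
If both factors are invertible, $B$ is unchanged.
Otherwise one factor has rank at most one, and the output is separable.

To handle singular states, we propagate an auxiliary operator $\orh_\varepsilon$ with the same record, controls and Kraus operators as $\orh$.
We add $\varepsilon\hat 1$ to it at the start and after each singular Kraus operator.
It is always positive definite, and it is separable right after each addition.
Hence it satisfies $B\geq B_*$ and Eq.~\eqref{final} throughout.
The evolution is linear and there are finitely many additions, so $\orh_\varepsilon\to\orh$ as $\varepsilon\to0$.
By continuity of the concurrence, $\orh$ obeys the same upper bound.

\section{The fluorescence benchmark}\label{app:fluor}
The scheme of Refs.~\cite{Viviescas10,Lewalle21} starts from two excited qubits and uses Eq.~\eqref{Mmat} with $V=1$.
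Its best trajectories for equal efficiencies were analyzed in Ref.~\cite{Lewalle21}. We rederive their peak value here for arbitrary efficiencies.

After a time $t$, each qubit and its emitted mode are in a state proportional to $\ket{\rm e}\ket0+\sqrt x\ket{\rm g}\ket1$, with $x=\ee^{t/T_1}-1$.
The zero outcome projects the transmitted modes onto $\sum_n(-1)^n\ket{nn}$.
With $\ket{\psi}=\ket{\rm ee}-\sqrt{\eta_1\eta_2}\,x\ket{\rm gg}$, this leaves
\begin{align}
\orh\propto{}&\ket\psi\!\bra\psi+(1-\eta_1)(1-\eta_2)x^2\ket{\rm gg}\!\bra{\rm gg}\notag\\
&+(1-\eta_1)x\ket{\rm ge}\!\bra{\rm ge}+(1-\eta_2)x\ket{\rm eg}\!\bra{\rm eg}.
\end{align}
Other outcomes differ by local filters of the form $\ket{\rm e}\to\ket{\rm e}+y\ket{\rm g}$.
The four numbers $\lambda$ are proportional to $\sqrt{1+\nu^2}\pm1$, $\nu$ and $\nu$, for every time and outcome.
Fact (i) of Sec.~\ref{sec:bound} then bounds the concurrence by Eq.~\eqref{Cfl}.
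The bound is attained when the state is Bell diagonal. This happens at a suitable time for equal efficiencies, and after a local filter otherwise.

\end{document}
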